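\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Nonintegrability of closed relativistic membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed relativistic membranes of dimension $p\geqslant2$, of any topology and codimension, in Minkowski space and in simply connected analytic spacetimes. We prove that every first integral, local or nonlocal, which is smooth on an open subset of a Sobolev phase space depends functionally on the Noether charges of the isometries. In particular, the Pohlmeyer charges of the string have no analogue for membranes.
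\end{abstract}

\section{Introduction}

The relativistic membrane entered physics with Dirac's model of the electron \cite{Dirac}. It is a closed $p$-dimensional surface that sweeps out a timelike submanifold of zero mean curvature. Its light-cone Hamiltonian theory was developed by Goldstone and Hoppe \cite{H82} and later led to the supermembrane matrix model \cite{dWHN}.

For $p=1$ one obtains the Nambu--Goto string, which is integrable in Minkowski space. Besides the Poincar\'e charges it has infinitely many reparametrization invariant first integrals, found by Pohlmeyer \cite{Pohl}. They are iterated integrals along the string, generated by the holonomy of a flat connection. They determine a generic world sheet up to a translation \cite{PR}.

Whether anything similar exists for $p\geqslant2$ is an old question. Bordemann and Hoppe \cite{BH} found a generalized Lax pair for the membrane in four dimensions. Hoppe proposed a $3+1$ formulation as a way to extend the nonlocal symmetries of the string to higher dimensions \cite{H94}. In \cite[Sect.~III]{H95} he wrote the equations of motion as a zero curvature condition and suggested that, with a spectral parameter, its holonomy would give infinitely many conserved quantities. Further indications of integrability were given in \cite{H08} and \cite{H22}.

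The negative results known to us are of limited scope. A special ansatz reduces the membrane to a particle in the potential $x^2y^2$, which is nonintegrable \cite{NS}, \cite{Zig}, and reductions of the matrix model are numerically chaotic \cite{AMRV}. However, a nonintegrable subsystem does not bound the number of integrals of the whole system, and conclusions drawn from finite-dimensional models were questioned in \cite{BH}. The classical, first order conservation laws of minimal hypersurfaces all come from isometries \cite[Sect.~1.4.3]{BGG}, but this says nothing about nonlocal charges.

In this paper we determine all first integrals that are smooth on an open subset of a Sobolev phase space. No locality or polynomiality is assumed, the Sobolev index may be arbitrarily large, and the open set arbitrarily small. For $p\geqslant2$ these integrals are exhausted by the functions of the Noether charges (Theorems \ref{ThM} and \ref{ThC}).

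As in the theories of Ziglin \cite{Zig} and of Morales, Ramis and Sim\'o \cite{MRS}, we test a supposed integral on the variational equations along a solution. The part of the monodromy is played here by collisions of four and five short waves. The idea that such collisions restrict conserved quantities is that of Coleman and Mandula \cite{CM} and of Zakharov and Schulman \cite{ZS}, who work near a translation invariant vacuum. Probing a curved background by waves that interact near one point is a technique of Kurylev, Lassas and Uhlmann \cite{KLU}.

\section{Closed membranes and their first integrals}

Throughout, $\Sigma$ is a closed connected manifold of dimension $p$, the spacetime has dimension $N+1$ with $N>p$, and its metric $\ip{\cdot}{\cdot}$ has signature $(-,+,\dots,+)$. We put $m=p+1$ and $r=N-p$.

\subsection{Membranes in Minkowski space}

A {\it motion} is a smooth map
$$
X:M=I\times\Sigma\to\R^{1,N},\qquad X(t,\sigma)=(t,x(t,\sigma)),
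$$
where $I$ is an open interval and the induced metric $g$ is Lorentzian. The normal bundle $NM$ is Euclidean of rank $r$. We denote by $\perp$ the projection onto it, by $\nabla$ its connection, by $A$ the second fundamental form and by $H=g^{\mu\nu}A_{\mu\nu}$ the mean curvature. A motion is a {\it solution} if $H=0$.

The {\it state} at time $t$ is $(t,u)$, where $u=(x,w)=(x(t,\cdot),\partial_tx(t,\cdot))$. Fix $s>p/2+1$. The phase space $\mathcal P^s$ is the open subset of $\R\times H^s(\Sigma,\R^N\times\R^N)$ on which $x$ is an immersion and the vector $\partial_t+w$ spans, together with $dx(T\Sigma)$, a timelike plane at each point.

\begin{Def}\label{DefFI}
A first integral is a real $C^\infty$ function $F$ on an open set $U\subset\mathcal P^s$ such that $F(t,u(t))$ is constant along every solution whose states lie in $U$.
\end{Def}

A reparametrized solution is again a solution, so these functions are the Dirac observables of the membrane. In the formulation of \cite{H94}, \cite{H95} the velocity is taken orthogonal to the membrane. A smooth, diffeomorphism invariant conserved functional in that formulation becomes a first integral if one projects $w$ and increases $s$ by one.

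Every Killing field $K$ gives the Noether charge
\begin{equation}\label{J}
J_K=-\int_\Sigma\ip{K}{\mathbf n}\,d\mathrm{area},
\end{equation}
where $\mathbf n$ is the future unit normal of the slice in $M$. Let $J_1,\dots,J_d$ correspond to a basis of Killing fields. In Minkowski space they are the Poincar\'e charges.

\begin{Th}\label{ThM}
Let $p\geqslant2$ and let $F:U\to\R$ be a first integral of the membrane in $\R^{1,N}$.
\begin{enumerate}
\item At every smooth state in $U$ one has $dF=dJ_K$ for some Killing field $K$.
\item The differentials $dJ_1,\dots,dJ_d$ are independent on an open dense subset of $U$. Near each point of this subset $F$ is a smooth function of $J_1,\dots,J_d$.
\end{enumerate}
\end{Th}

The smoothness hypothesis holds, for large $s$, for integrals of local densities of any order, for multiple integrals with distribution kernels, and for holonomies of connections with local coefficients. For example, suppose that a flat connection over $M$ is attached to each solution in a reparametrization invariant way, and that its coefficients are smooth functions of finitely many derivatives of the state. The traces of its holonomies are then first integrals. By Theorem \ref{ThM} they contain nothing beyond the Poincar\'e charges, whatever spectral parameters the connection depends on. Thus the mechanism suggested in \cite{H95} gives no new charges.

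The Pohlmeyer charges satisfy Definition \ref{DefFI}, so the theorem is false for $p=1$. Some regularity of finite order is also necessary. On the Fr\'echet space of smooth states, any function of the state at a fixed time extends locally to a conserved quantity by means of the flow.

\subsection{Membranes in a curved spacetime}

Let $S$ be a connected $N$-manifold and let $\R\times S$ carry a Lorentzian metric with spacelike slices $\{t\}\times S$. We write $\bar\nabla$ and $\bar R$ for its connection and curvature. Motions, solutions, first integrals and the charges (\ref{J}) are defined as before, and now $\mathcal P^s\subset\R\times H^s(\Sigma,TS)$.

\begin{Th}\label{ThC}
Let $p\geqslant2$, let $S$ be simply connected, and let $S$ and the metric be real analytic. Then the second assertion of Theorem \ref{ThM} holds for every first integral. If there are no nonzero Killing fields, every first integral is locally constant.
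\end{Th}

For instance, in the exterior of a rotating Kerr black hole the energy and the angular momentum are the only independent integrals of a closed membrane. The Carter constant has no counterpart.

From now on $p\geqslant2$ and we treat both cases together. Analyticity is used only in Lemma \ref{LKill}.

\section{The characteristic of a first integral}

Embed $TS$ in a Euclidean space and compose $F$ with the retraction of a tubular neighbourhood. Then $u$ ranges over an open subset of a vector space, and we write $d^kF$ for the derivatives with respect to $u$. Let $F_w$ be the derivative with respect to $w$ at fixed $x$.

\begin{Lem}\label{LInv}
Every smooth state lies on a solution. At smooth states in $U$, for each vector field $\eta$ on $\Sigma$,
\begin{equation}\label{Inv}
F_w[\partial_\eta x]=0,\qquad d^1F(\partial_\eta u)=0 .
\end{equation}
\end{Lem}
\begin{proof}
Fix a torsion-free connection on $\R\times\Sigma$. Let $\mathcal T$ be the $g$-trace of the Hessian of $X$, formed with this connection and $\bar\nabla$. Then $\mathcal T^\perp=H$, and $dt(\mathcal T)$ contains no second derivatives. Hence
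\begin{equation}\label{Gauge}
\mathcal T=dt(\mathcal T)\,\partial_tX
\end{equation}
is a quasilinear wave system for $x$ with principal part $g^{\mu\nu}\partial_\mu\partial_\nu x$, and it implies $H=0$. The slices are spacelike, so smooth Cauchy data give a smooth local solution \cite[Ch.~16]{Tay3}.

Let $f_c$ be the flow of $\eta$. If $X$ is a solution, so is $X(t,f_{c(t)}(\sigma))$. For $c=(t-t_0)^2/2$ the state at $t_0$ is unchanged and the acceleration changes by $\partial_\eta x$. This gives the first equality. Consequently $F$ does not change when a small tangential field is added to $w$. For $c=c_1(t-t_0)$ with small $c_1\neq0$ it follows that $F(t,u(t)\circ f_{c(t)})$ is constant. Comparing its derivative at $t_0$ with that of $F(t,u(t))$ we get the second equality.
\end{proof}

The standard facts (A1)--(A5) used below are collected in the Appendix.

\begin{Lem}\label{LReg}
Let a smooth state in $U$ depend smoothly on finitely many parameters. The following holds with smooth dependence on them.
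\begin{enumerate}
\item The kernel of $d^kF$ is smooth at all points of $\Sigma^k$ with pairwise distinct components.
\item The kernel of $d^2F$ is that of a pseudodifferential operator of type $(1,0)$.
\item The kernel of $d^{j+1}F(\omega_1,\dots,\omega_j,\cdot)$ is smooth for smooth $\omega_i$ and depends continuously on them in the $C^\infty$ topology.
\end{enumerate}
\end{Lem}
\begin{proof}
Differentiating the second equality (\ref{Inv}) in smooth directions $\psi_1,\dots,\psi_k$ gives
\begin{equation}\label{Ward}
\sum_{i=1}^kd^kF(\psi_1,\dots,\partial_\eta\psi_i,\dots,\psi_k)=-d^{k+1}F(\partial_\eta u,\psi_1,\dots,\psi_k).
\end{equation}
Fix $k$ and consider all finite sums of $k$-linear forms
$$
\Phi(\psi_1,\dots,\psi_k)=\partial_t^ld^{j+k}F(\omega_1,\dots,\omega_j,\psi_1,\dots,\psi_k),
$$
where $j,l\geqslant0$ and the $\omega_i$ are smooth in $\sigma$ and the parameters. These forms are bounded on $H^s$. Their kernels therefore lie in one space $H^{-s'}(\Sigma^k)$, with $s'$ depending only on $s,k,p$.

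This class of forms is closed under differentiation in the parameters. By (\ref{Ward}) with $j+k$ arguments, it is also closed under $\Phi\mapsto\sum_i\Phi(\dots,\partial_\eta\psi_i,\dots)$. Up to sign and a term of order zero, this operation acts on kernels as the vector field $\eta(\sigma_1)+\dots+\eta(\sigma_k)$. So the kernels stay in $H^{-s'}$ when any number of such fields is applied, and each bound involves finitely many derivatives of the $\omega_i$.

At points with distinct components these fields span the tangent space of $\Sigma^k$. This proves 1 and, for $k=1$, also 3. For $k=2$, take $\eta=\partial_a$ and $\eta=\sigma^b\partial_a$ in a chart. The module generated by our fields then contains $\partial/\partial\sigma_1^a+\partial/\partial\sigma_2^a$ and $(\sigma_1^b-\sigma_2^b)\,\partial/\partial\sigma_1^a$. It thus contains all fields tangent to the diagonal, and (A1) gives 2.
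\end{proof}

The variation of $H$ at a solution, in the direction of a vector field $V$, is $PV^\perp$. Here the Jacobi operator $P$ is $\nabla^\mu\nabla_\mu$ plus a symmetric endomorphism of $NM$.

\begin{Lem}\label{LChar}
Every motion with states in $U$ carries a smooth normal field $Z$, whose value on a slice depends only on the state, such that
\begin{equation}\label{Char}
F(t_1,u(t_1))-F(t_0,u(t_0))=\int_{t_0<t<t_1}\ip ZH\dv .
\end{equation}
For $F=J_K$ one has $Z=K^\perp$. On a solution $PZ=0$. If $Z=0$ on a solution, then $dF=0$ at its states.
\end{Lem}
\begin{proof}
By Lemmas \ref{LInv} and \ref{LReg}, $F_w$ has a smooth kernel that annihilates $dx(T\Sigma)$. The projection $\perp$ maps $TS$ onto $NM$ with kernel $dx(T\Sigma)$. So there is a unique normal field $Z$ with
$$
F_w[\psi]=\int_\Sigma g^{tt}\ip Z\psi\sqrt{|g|}\,d\sigma .
$$
Compare the motion with a solution having the same state at time $t$, and let $\psi$ be the difference of their accelerations. Then $dF/dt=F_w[\psi]$ and $H=g^{tt}\psi^\perp$, which gives (\ref{Char}). Since $\psi$ is arbitrary, (\ref{Char}) determines $Z$. The tangential part of a Killing field $K$ has divergence $\ip KH$, so $Z=K^\perp$ for $J_K$.

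Vary a solution by a field $\psi$ which is tangent to $S$ and vanishes near $t_0$. By (\ref{Char}) the variation of $F$ at time $t_1$ is $\int_{t_0<t<t_1}\ip Z{P\psi^\perp}\dv$. Taking $\psi=0$ also near $t_1$ we get $PZ=0$. If $Z=0$, we get $d^1F=0$, and then $\partial_tF=0$ by conservation.
\end{proof}

We call $Z$ the {\it characteristic} of $F$. Our aim is to show that it is the normal part of a Killing field.

\section{Variational equations and their oscillating solutions}

Fix a solution $X$ with states in $U$. All arguments are local in $t$, and we shrink $I$ when necessary. Multilinear expressions, including $\ip\cdot\cdot$, are extended complex multilinearly.

\subsection{Normal graphs}

For a small section $\varphi$ of $NM$ put $X_\varphi=\exp\varphi$. In a frame parallel along the normal geodesics,
\begin{equation}\label{dX}
\partial_\mu X_\varphi=\partial_\mu X-\ip\varphi{A_\mu^\nu}\partial_\nu X+\nabla_\mu\varphi+O(|\varphi|^2).
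\end{equation}
Here $O(|\varphi|^2)$ denotes a smooth function of $y\in M$, $\varphi$ and $\nabla\varphi$ that vanishes to second order at $\varphi=0$ for every value of $\nabla\varphi$. The volume density of $X_\varphi$ is therefore
\begin{equation}\label{L}
L(\varphi)=\mathcal L\bigl(g-2\ip\varphi A,\nabla\varphi\bigr)+O(|\varphi|^2),
\end{equation}
where, with $G_{\mu\nu}=\ip{\pi_\mu}{\pi_\nu}$,
\begin{equation}\label{L0}
\mathcal L(g,\pi)=|\det(g+G)|^{1/2}=\sqrt{|g|}\Bigl(1+\tfrac12\tr G+\tfrac18(\tr G)^2-\tfrac14\tr G^2+\dots\Bigr).
\end{equation}
Let $E(\varphi)$ be the Euler--Lagrange expression of $L$ relative to the volume $d\mathrm{vol}$ of $g$. Then $E(0)=0$ and the linearization of $E$ is $-P$. The higher variational equations are the Taylor coefficients of $E(\varphi)=0$.

Modulo vectors tangent to $X_\varphi$, a vector field $V$ along $X_\varphi$ is induced by a unique variation $V^{\rm v}$ of $\varphi$. By the first variation formula, $V$ changes the volume density by $\ip{E(\varphi)}{V^{\rm v}}\dv$ plus a divergence, and this term equals $-\ip HV$ times the volume density of $X_\varphi$.

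If we take $t\circ X_\varphi$ as the time coordinate, $X_\varphi$ becomes a motion with states $u_\varphi(t)$. The Taylor coefficients of $u_\varphi$ at $\varphi=0$ are multilinear differential operators. The linear one is determined by the variation $\varphi-dt(\varphi)\partial_tX$ of $x$ and its time derivative. Let $\zeta(\varphi)=Z_\varphi^{\rm v}$, where $Z_\varphi$ is the characteristic on $X_\varphi$. For $\chi\in C_0^\infty(I)$, formula (\ref{Char}) gives
\begin{equation}\label{Main}
\int_M\chi(t\circ X_\varphi)\,\ip{E(\varphi)}{\zeta(\varphi)}\dv=\int_I\chi'(t)\,F(t,u_\varphi(t))\,dt .
\end{equation}
We stress that $X_\varphi$ need not be a solution here.

By Lemma \ref{LReg}, the Taylor coefficients of $\zeta$ at $0$ are continuous multilinear maps on $C^\infty$, local in $t$. Moreover
$$
\zeta(\varphi)=Z+Q\varphi+\dots,\qquad Q=Q_0(t)+Q_1(t)\nabla_t,
$$
where $Q_0,Q_1$ are smooth families of pseudodifferential operators on $\Sigma$. We say that such an operator has {\it order} $\mu$ if $Q_0\in\Psi^\mu$ and $Q_1\in\Psi^{\mu-1}$. In a chart and an orthonormal frame of $NM$ its {\it symbol} is
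$$
q(y,\kappa)=q_0(y,\kappa')+i\kappa_t\,q_1(y,\kappa'),\qquad\kappa=(\kappa_t,\kappa')\in T^*_yM,\quad \kappa'\ne0 .
$$
Since $Q$ is real, $q(y,-\kappa)=\overline{q(y,\kappa)}$. Over each $\kappa'\neq0$ lie two distinct null covectors, and $q$ is affine in $\kappa_t$. Hence $q$ is recovered from its values on the null cone by linear interpolation. In particular, the operator has order $\nu$ as soon as $q$ belongs to the symbol class $S^\nu$ on the null cone.

\subsection{The deformation defined by the characteristic}

Let $\xi$ be a vector field on $M$ and $b$ a skew endomorphism of $NM$, both to be chosen later. Put
$$
Y=Z-\xi,\qquad R=Q-\nabla_\xi-b,
$$
and let $q_R$ be the symbol of $R$. Take immersions $X_\delta$ with $X_0=X$ and velocity $Y$ at $\delta=0$. Take isometries $\Theta_\delta$ of $NM$ onto their normal bundles with $\Theta_0=1$ and $(\bar\nabla_\delta\Theta)^\perp=b$ at $\delta=0$. Using $\Theta_\delta$, denote by
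$$
h,\qquad a,\qquad B
$$
the derivatives at $\delta=0$ of the metric, the normal connection and the second fundamental form. The tensor $h$ does not depend on $b$, and $a$ takes values in skew endomorphisms. Since $PZ=0$, the mean curvature is stationary. So $h=0$ implies $g^{\mu\nu}B_{\mu\nu}=0$.

Let $\dot L(\varphi)$ be the derivative at $\delta=0$ of the volume density of $\exp(\Theta_\delta\varphi)$. It can be computed in two ways. First, one can differentiate (\ref{L}) in the directions $h,a,B$, and the remainder is again $O(|\varphi|^2)$. Second, the field $V=\partial_\delta\exp(\Theta_\delta\varphi)$ equals $Y+(\bar\nabla_\delta\Theta)\varphi+O(|\varphi|^2)$. Adding the tangent vector $\partial_\xi X_\varphi$ and using (\ref{dX}), we find $V^{\rm v}$ and obtain
\begin{equation}\label{Ldot}
\dot L(\varphi)=\ip{E(\varphi)}{Z+\nabla_\xi\varphi+b\varphi+\dots}\dv+\text{divergence}.
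\end{equation}
The dots are of second order in $(\varphi,\nabla\varphi)$, and all terms are local.

Put $\varphi=\varepsilon_1v+\varepsilon_2v'$ with $v,v'$ supported in the interior of $\{\chi=1\}$. The right side of (\ref{Main}) is then constant. Apply $\partial_{\varepsilon_1}\partial_{\varepsilon_2}$ to (\ref{Main}) and to the integral of (\ref{Ldot}), and subtract. This gives
\begin{multline}\label{Two}
\int\bigl(\ip{Pv}{Rv'}+\ip{Pv'}{Rv}\bigr)\dv=\int\Bigl(\bigl(\tfrac12\tr h\,g^{\mu\nu}-h^{\mu\nu}\bigr)\ip{\nabla_\mu v}{\nabla_\nu v'}\\
+\ip{a^\mu v}{\nabla_\mu v'}+\ip{a^\mu v'}{\nabla_\mu v}+\ip{Cv}{v'}\Bigr)\dv
\end{multline}
with a smooth endomorphism $C$. As $R$ is local in $t$, it is enough that one of $v,v'$ has compact support.

\subsection{Collisions of four and five waves}

For $n=4,5$ let $\mathcal N_n$ be the set of $(y,\kappa_1,\dots,\kappa_n)$, where the $\kappa_j\in T^*_yM$ are null, pairwise nonproportional and have sum zero. The sum of two nonproportional null covectors depends submersively on them, so $\mathcal N_n$ is a manifold. The numbers $\kappa_{ij}=g(\kappa_i,\kappa_j)$, $i\ne j$, are nonzero. Hence $\kappa_J=\sum_{j\in J}\kappa_j$ is not null when $2\leqslant|J|\leqslant n-2$.

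Fix a point of $\mathcal N_n$ and real vectors $e_1,\dots,e_n\in N_yM$. The construction below can be made locally smooth in these data, so all estimates are locally uniform in them. We call a quantity {\it negligible} if it is $O(\lambda^{-\infty})$ with all derivatives as $\lambda\to+\infty$.

Near $y$ choose solutions $\theta_j$ of $g(d\theta_j,d\theta_j)=0$ with $\theta_j(y)=0$ and $d\theta_j(y)=\kappa_j$, whose covariant Hessians at $y$ are positive definite along the slice. By the eikonal equation, the Hessian of $\theta_j$ annihilates the vector dual to $\kappa_j$. It is therefore semidefinite, with exactly this line as its kernel. The lines are different, so $y$ is a nondegenerate critical point of $\theta_1+\dots+\theta_n$. Put $\theta_J=\sum_{j\in J}\theta_j$.

On a short time interval the null geodesics defined by the $\kappa_j$ meet only at $y$. Let $\chi$ be supported in this interval and equal to $1$ near $t(y)$. Choose a small neighbourhood $W$ of $y$ on which $\chi=1$, the sum of all the phases has no other critical point, and $d\theta_J$ is not null for $2\leqslant|J|\leqslant n-2$. Surround the geodesics by tubes so thin that their pairwise intersections lie in $W$.

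For $1\leqslant|J|\leqslant n-2$ we construct fields
$$
v_J=(i\lambda)^{-1}e^{i\lambda\theta_J}c_J,\qquad c_J\sim\sum_{k\geqslant0}(i\lambda)^{-k}c_{J,k},
$$
with real $c_{J,k}$ supported in the intersection of the tubes indexed by $J$. Put
$$
\varphi_\varepsilon=\sum_Jv_J\prod_{j\in J}\varepsilon_j,\qquad
\partial_J=\prod_{j\in J}\partial_{\varepsilon_j}\Big|_{\varepsilon=0},\qquad E_J=\partial_JE(\varphi_\varepsilon).
$$
The Lagrangian is real and of first order. Hence for every nonempty $J\subset\{1,\dots,n\}$
\begin{equation}\label{EJ}
E_J\sim e^{i\lambda\theta_J}\bigl(i\lambda E_{J,0}+E_{J,1}+(i\lambda)^{-1}E_{J,2}+\dots\bigr)
\end{equation}
with real coefficients. We require $E_J$ to be negligible for $|J|\leqslant n-2$. For $J=\{j\}$ this gives the transport equations of geometric optics, which we solve with $c_{j,0}(y)=e_j$. For $|J|\geqslant2$ the coefficient $E_{J,k}$ is $-g(d\theta_J,d\theta_J)c_{J,k}$ plus terms already constructed, and we solve for $c_{J,k}$ by division.

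Each undifferentiated factor $v_J$ contributes $\lambda^{-1}$. So the leading coefficients $c_{J,0}$ and $E_{J,0}$ are those of the Lagrangian $\mathcal L(g,\nabla\varphi)$. Since it is even in $\varphi$,
\begin{equation}\label{Par}
c_{J,0}=0\quad\text{for }|J|=2,\qquad E_{J,0}=0\quad\text{for }|J|=4 .
\end{equation}

\begin{Lem}\label{LWave}
Let $l^c=\{1,\dots,n\}\setminus\{l\}$. For any $\xi$ and $b$,
\begin{equation}\label{Wave}
\sum_{l=1}^n\int_W\ip{E_{l^c}}{Rv_l}\dv+\int_W\partial_{1\dots n}\dot L(\varphi_\varepsilon)=O(\lambda^{-\infty}).
\end{equation}
\end{Lem}
\begin{proof}
Apply $\partial_{1\dots n}$ to (\ref{Main}). For $t$ in the support of $\chi'$ the tubes are disjoint, so all mixed derivatives of $u_{\varphi_\varepsilon}(t)$ vanish. The right side becomes the integral of $\chi'\,d^nF(\psi_1,\dots,\psi_n)$. Here the $\psi_j$ have disjoint supports, and $\psi_j$ is $e^{i\lambda\theta_j}$ times a bounded amplitude. By Lemma \ref{LReg} the kernel is smooth on the product of the supports. A null covector does not vanish on a spacelike slice, so integration by parts shows that the right side is negligible.

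On the left use the Leibniz rule. The derivatives of $\zeta(\varphi_\varepsilon)$ grow at most polynomially in $\lambda$, because the Taylor coefficients of $\zeta$ are continuous on $C^\infty$. Hence the terms containing $E_J$ with $|J|\leqslant n-2$ are negligible. The other terms are supported in $W$, and we obtain
$$
\sum_l\int\ip{E_{l^c}}{Qv_l}\dv+\int\ip{E_{1\dots n}}Z\dv=O(\lambda^{-\infty}).
$$
The same computation applied to (\ref{Ldot}) expresses $\int\partial_{1\dots n}\dot L$ by this sum with $\nabla_\xi+b$ in place of $Q$, up to a negligible error. The divergence drops out, since the differentiated field is supported in $W$. Subtraction gives (\ref{Wave}).
\end{proof}

Let $n=4$ and put $\alpha=\kappa_{12}=\kappa_{34}$, $\beta=\kappa_{13}=\kappa_{24}$, $\gamma=\kappa_{14}=\kappa_{23}$. Then $\alpha+\beta+\gamma=0$ and $\alpha\beta\gamma\neq0$. Substitute $\pi=\sum\varepsilon_j\kappa_j\otimes e_j$ in the quartic term of (\ref{L0}). Since $\alpha^2-\beta^2-\gamma^2=2\beta\gamma$, the coefficient of $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$ is $\sqrt{|g|}$ times
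$$
T(e_1,\dots,e_4)=2\beta\gamma\ip{e_1}{e_2}\ip{e_3}{e_4}+2\alpha\gamma\ip{e_1}{e_3}\ip{e_2}{e_4}+2\alpha\beta\ip{e_1}{e_4}\ip{e_2}{e_3}.
$$
For a matrix symbol $q$ put
$$
\mathcal C[q]=\sum_{l=1}^4T\bigl(e_1,\dots,q(y,\lambda\kappa_l)e_l,\dots,e_4\bigr).
$$

Suppose that $R$ has order $\mu\geqslant0$. Since $\kappa_{l^c}=-\kappa_l$, the linear form $\ip{E_{l^c,0}(y)}{\cdot}$ is $T$ with its $l$-th argument left free. By (A2), the amplitude of the sum in (\ref{Wave}) is $O(\lambda^\mu)$ and equals $\mathcal C[q_R]+O(\lambda^{\mu-1})$ at $y$. The amplitude of the last term is $O(1)$. By (\ref{Par}), its leading part is the variation of the quartic term of (\ref{L0}) in the direction $h$. If $h=2\omega g$, this variation is multiplication by $(m-4)\omega$. Stationary phase (A3) now gives
\begin{align}
\mathcal C[q_R]&=O(\lambda^{\mu-1})+O(1),\label{C1}\\
\mathcal C\bigl[q_R+\tfrac14(m-4)\omega\bigr]&=O(\lambda^{\mu-1})\qquad\text{if }h=2\omega g.\label{C2}
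\end{align}

\section{Proof of the absence of additional integrals}

We begin with an approximate, matrix-valued version of the classical description of collision invariants. The notation $O_+$ is explained in the Appendix.

\begin{Lem}\label{LColl}
Let $q\in S^\mu$ be an $r\times r$ symbol on the null cone over a chart, with $q(y,-\kappa)=\overline{q(y,\kappa)}$. Suppose that $\mathcal C[q]=O(\lambda^\nu)$ locally uniformly on $\mathcal N_4$, for all $e_j$. Then there are a real vector field $\xi$, a real skew matrix $b(y)$ and a real function $\tau(y)$, all smooth, such that
$$
q(y,\kappa)-\bigl(i\kappa(\xi)+b\pm i\tau\bigr)\in S^{\nu+\epsilon}\quad\text{for all }\epsilon>0 .
$$
The two signs refer to the two sheets of the cone.
\end{Lem}
\begin{proof}
By (A4) it suffices to prove locally uniform estimates, and such estimates may be differentiated. We omit $y$ from the notation. In a quadruple from $\mathcal N_4$ two covectors lie on each sheet. Any two nonproportional covectors of one sheet belong to a quadruple, because for $p\geqslant2$ their timelike sum has other decompositions into null covectors. Put
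$$
\Delta=\alpha\beta+\beta\gamma+\gamma\alpha=-\tfrac12(\alpha^2+\beta^2+\gamma^2)\neq0 .
$$

{\it The traceless part.} For $r\geqslant2$ take orthonormal $e,e'$ and define $z,z'\in\mathbb C^4$ by $z_l=\ip{q(\lambda\kappa_l)e'}e$ and $z'_l=\ip{q(\lambda\kappa_l)e}{e'}$. Insert one of $e,e'$ in one slot of $\mathcal C[q]$ and the other in the remaining three. This gives
$$
\Delta z+\Pi z'=O(\lambda^\nu),\qquad\Delta z'+\Pi z=O(\lambda^\nu),
$$
where $\Pi$ is the sum of the permutation matrices $(12)(34)$, $(13)(24)$, $(14)(23)$ with coefficients $\beta\gamma,\alpha\gamma,\alpha\beta$. The eigenvalues of $\Delta+\Pi$ are $2\Delta,2\beta\gamma,2\alpha\gamma,2\alpha\beta$. Those of $\Delta-\Pi$ are $0,-2\alpha^2,-2\beta^2,-2\gamma^2$, and its kernel is spanned by $(1,1,1,1)$.

Thus $z+z'=O(\lambda^\nu)$ for all orthonormal pairs, so the symmetric traceless part of $q$ is $O(\lambda^\nu)$. Also, the skew part of $q(\lambda\kappa_l)$ is independent of $l$ up to $O(\lambda^\nu)$. Any two null covectors are linked by a chain of at most three quadruples. Therefore the skew parts at $\lambda\kappa$ and $\lambda\tilde\kappa$ differ by $O(\lambda^\nu)$ for all null $\kappa,\tilde\kappa$, including proportional ones. By (A5) the skew part is $b+O_+(\lambda^\nu)$. The reality condition allows us to take $b$ real.

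{\it The scalar part.} Let $f=\tr q/r$. Taking all $e_j$ equal gives
\begin{equation}\label{Sum}
f(\lambda\kappa_1)+\dots+f(\lambda\kappa_4)=O_+(\lambda^\nu).
\end{equation}
We work on the upper sheet. Let $\ell_\lambda(\kappa)$ be the fibre differential of $f$ at $\lambda\kappa$. It is a linear form on the hyperplane $\kappa^\circ$ that is $g$-orthogonal to $\kappa$. If $\eta\in\kappa_1^\circ\cap\kappa_2^\circ$, then $(\eta,-\eta,0,0)$ is tangent to $\mathcal N_4$. Differentiating (\ref{Sum}) we get
\begin{equation}\label{Lan}
\ell_\lambda(\kappa_1)-\ell_\lambda(\kappa_2)=O_+(\lambda^{\nu-1})\quad\text{on }\kappa_1^\circ\cap\kappa_2^\circ
\end{equation}
for all nonproportional $\kappa_1,\kappa_2$.

Fix smooth nonproportional null covector fields $k_1,k_2$. Define a complex vector $\xi_\lambda$, viewed as a linear form on covectors, to agree with $\ell_\lambda(k_1)$ on $k_1^\circ$ and with $\ell_\lambda(k_2)$ on the covector $k_2\notin k_1^\circ$. We claim that
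\begin{equation}\label{Lin}
\ell_\lambda(\kappa)=\xi_\lambda+O_+(\lambda^{\nu-1})\quad\text{on }\kappa^\circ .
\end{equation}
For $\kappa=k_1,k_2$ this follows from the definition and (\ref{Lan}). Three pairwise nonproportional null covectors are independent. So if $\kappa$ is proportional to neither $k_1$ nor $k_2$, then $\kappa^\circ$ is spanned by its intersections with $k_1^\circ$ and $k_2^\circ$, and (\ref{Lan}) gives (\ref{Lin}). Near the two remaining directions repeat this with two other covectors, for which (\ref{Lin}) is now known.

Since $\ell_\lambda(\rho\kappa)=\ell_{\rho\lambda}(\kappa)$, we have $\xi_{\rho\lambda}-\xi_\lambda=O_+(\lambda^{\nu-1})$ for $1\leqslant\rho\leqslant2$. By (A5), $\xi_\lambda=\xi'+O_+(\lambda^{\nu-1})$, where $\xi'=0$ if $\nu\geqslant1$. Integrate (\ref{Lin}) along the connected upper sheet and use (A5) again. This yields
$$
f(\lambda\kappa)=\lambda\kappa(\xi')+\tau'+O_+(\lambda^\nu),
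$$
where $\tau'=0$ if $\nu\geqslant0$. The reality condition gives $f$ on the lower sheet. With $\kappa_1,\kappa_2$ on the upper sheet, (\ref{Sum}) becomes
$$
2\lambda(\kappa_1+\kappa_2)(\re\xi')+4\re\tau'=O_+(\lambda^\nu).
$$
Hence $\xi'=i\xi$ and $\tau'=i\tau$ with real $\xi$ and $\tau$.
\end{proof}

\begin{Lem}\label{Lh}
One can choose $\xi$ and $b$ so that $h=0$ and, on the null cone, $q_R=\pm i\tau$ modulo $S^{-1/2}$, with a real function $\tau$ on $M$.
\end{Lem}
\begin{proof}
Start with $\xi=0$, $b=0$ and let $Q$ have order $\mu\geqslant1$. By (\ref{C1}), Lemma \ref{LColl} applies with $\nu=\mu-1$. So $Q$ has order $\max(1,\mu-1/2)$. After finitely many steps we reach $\mu=1$. One more application gives a field $\xi$ for which $R=Q-\nabla_\xi$ has order $1/4$. This property determines $\xi$, so $\xi$ is defined on all of $M$.

In (\ref{Two}) take $v=e^{i\lambda\theta}c$ and $v'=\bar v$. Here $c$ is a real section with small support, and $\theta$ is a real function whose differential along the slices does not vanish. Dividing by $\lambda^2$ and using (A2), we get
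\begin{equation}\label{TwoLim}
\int\Bigl(2g(d\theta,d\theta)\re\ip{q_R(y,\lambda d\theta)c}c+\bigl(\tfrac12\tr h\,g-h\bigr)(d\theta,d\theta)\,|c|^2\Bigr)\dv=O(\lambda^{-3/4}).
\end{equation}
Solutions $\theta$ of the eikonal equation show that $h$ vanishes on the null cone. Hence $h=2\omega g$ for some function $\omega$.

Now (\ref{C2}) and Lemma \ref{LColl} with $\nu=-3/4$ give, on the null cone,
$$
q_R=-\tfrac14(m-4)\omega+b\pm i\tau\pmod{S^{-1/2}} .
$$
There is no linear term because $R$ has order less than one. A change of chart alters $q_R$ by an element of $S^{-3/4}$, so $b$ and $\tau$ are globally defined. It follows that
$$
\re\ip{q_R(y,\lambda\kappa)c}c\to-\tfrac14(m-4)\omega|c|^2
$$
for null $\kappa$. By linear interpolation in $\kappa_t$ the same holds whenever $\kappa'\neq0$. Since $\frac12\tr h\,g-h=(m-2)\omega g$, the limit of (\ref{TwoLim}) is
$$
\frac m2\int\omega\,g(d\theta,d\theta)\,|c|^2\dv=0 .
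$$
Thus $\omega=0$. It remains to replace $R$ by $R-b$, which does not affect $h$.
\end{proof}

We keep this choice of $\xi$ and $b$.

\begin{Lem}\label{LaB}
The variations $a$ and $B$ vanish.
\end{Lem}
\begin{proof}
In (\ref{Two}) let $v=e^{i\lambda\theta}(c+O(\lambda^{-1}))$ be a geometric optics solution, with real $c$ and $d\theta$ on the upper sheet. Let $v'=e^{-i\lambda\theta}c'$, where $c'$ is real and has small support. The field $Pv$ is negligible, and by (A2)
$$
Rv=i\tau v+e^{i\lambda\theta}O(\lambda^{-1/2}).
$$
Since $d\theta$ is null, $PRv=-2\lambda\,g(d\tau,d\theta)\,v+O(\lambda^{1/2})$. The terms of order $\lambda$ in (\ref{Two}) therefore give
$$
\int g(d\tau,d\theta)\ip c{c'}\dv=i\int\partial_\mu\theta\,\ip{a^\mu c}{c'}\dv .
$$
Both integrals are real, so both vanish. The section $c'$ is arbitrary, and so are the values of $c$ and of $d\theta$ on the upper sheet at a given point. Hence $a=0$.

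Now use Lemma \ref{LWave} with $n=5$ and all $e_j$ equal to one unit vector $e$. By (\ref{EJ}), (\ref{Par}) and Lemma \ref{Lh}, the amplitude of $\ip{E_{l^c}}{Rv_l}$ is
$$
(i\lambda)^{-1}(\pm i\tau)\ip{E_{l^c,1}}{c_{l,0}}+O(\lambda^{-3/2}).
$$
Since $h=0$ and $a=0$, formula (\ref{L}) gives
\begin{equation}\label{LB}
\dot L(\varphi)=\partial_\delta\big|_{\delta=0}\,\mathcal L\bigl(g-2\delta\ip\varphi B,\nabla\varphi\bigr)+O(|\varphi|^2).
\end{equation}
So the amplitude of $\partial_{1\dots5}\dot L$ is $(i\lambda)^{-1}T_5+O(\lambda^{-2})$ with real $T_5$. By stationary phase, the coefficients of $(i\lambda)^{-1}$ add up to zero at $y$. The real part of this equality is $T_5(y)=0$.

Let us compute $T_5(y)$. For $\pi=k\otimes e$ with a covector $k$, the derivative of $\mathcal L/\sqrt{|g|}$ in $\pi$ is $\bigl(k-\frac12g(k,k)k+\dots\bigr)\otimes e$. Hence $c_{J,0}(y)=s_Je$, with $s_J=1$ for $|J|=1$ and $s_J=0$ for $|J|=2$. For $J=\{i,j,l\}$ the equation $E_{J,0}=0$ reads
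$$
s_J\,g(\kappa_J,\kappa_J)=g\bigl(\kappa_J,\kappa_{ij}\kappa_l+\kappa_{jl}\kappa_i+\kappa_{il}\kappa_j\bigr),
$$
so that
\begin{equation}\label{sJ}
s_J=\frac{\kappa_{ij}\kappa_{il}+\kappa_{ij}\kappa_{jl}+\kappa_{il}\kappa_{jl}}{\kappa_{ij}+\kappa_{il}+\kappa_{jl}} .
\end{equation}
The form $B_e=\ip Be$ is traceless. Therefore, for $\varphi=fe$ and $\nabla\varphi=k\otimes e$, the first term of (\ref{LB}) equals $\sqrt{|g|}\,fB_e(k,k)\bigl(1+g(k,k)\bigr)^{-1/2}$. Its cubic part contributes to $T_5$ through the partitions $\{i\},\{j\},\{i,j\}^c$. Its quintic part contributes a polynomial in the covectors. Thus, on $\mathcal N_5$,
\begin{equation}\label{T5}
2\sum_{i<j}s_{\{i,j\}^c}\bigl(B_e(\kappa_i,\kappa_j)-B_e(\kappa_i+\kappa_j,\kappa_i+\kappa_j)\bigr)+\text{polynomial}=0 .
\end{equation}

Complete an arbitrary null covector $\kappa$ to a quadruple $(\kappa,\kappa_3,\kappa_4,\kappa_5)$ from $\mathcal N_4$. The point $(\kappa/2,\kappa/2,\kappa_3,\kappa_4,\kappa_5)$ is a limit of points of $\mathcal N_5$: separate the first two directions slightly and restore the sum by moving $\kappa_3,\kappa_4$. The denominator of $s_{\{i,j\}^c}$ in (\ref{sJ}) is $\kappa_{ij}$, and only $\kappa_{12}$ tends to zero. The numerator of $s_{\{3,4,5\}}$ tends to $-\frac12(\kappa_{34}^2+\kappa_{35}^2+\kappa_{45}^2)\neq0$. So $s_{\{3,4,5\}}$ tends to infinity, while all other terms of (\ref{T5}) stay bounded. The factor multiplying it must therefore tend to zero, and its limit is $-\frac34B_e(\kappa,\kappa)$.

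Hence $B_e$ vanishes on the null cone and is a multiple of $g$. Being traceless, it is zero.
\end{proof}

Consider the bundle over the spacetime whose elements are pairs $(Y,\Lambda)$ of a tangent vector and a skew endomorphism. It carries the Kostant connection \cite{Kos}
$$
D_\eta(Y,\Lambda)=\bigl(\bar\nabla_\eta Y-\Lambda\eta,\ \bar\nabla_\eta\Lambda+\bar R(Y,\eta)\bigr).
$$
Its parallel sections over open sets are exactly the jets $(K,\bar\nabla K)$ of Killing fields. Let $\Omega$ be its curvature.

\begin{Lem}\label{LPar}
There is a section $(Y,\Lambda)$ along $X$ which is $D$-parallel and satisfies $Y^\perp=Z$.
\end{Lem}
\begin{proof}
Extend $\Theta_\delta$ to $TM\oplus NM$ by $dX_\delta$ on $TM$, and put $\Lambda=\bar\nabla_\delta\Theta$ at $\delta=0$. Since $h=0$, the endomorphism $\Lambda$ is skew. Since $\bar\nabla$ has no torsion, $\bar\nabla_\eta Y=\Lambda\eta$ for $\eta\in TM$. By the Gauss and Weingarten formulas, the connection $\Theta_\delta^{-1}\bar\nabla\Theta_\delta$ on $TM\oplus NM$ is built from the metric, the normal connection and the second fundamental form of $X_\delta$. Its derivative at $\delta=0$ therefore vanishes, by Lemmas \ref{Lh} and \ref{LaB}. This derivative is $\bar\nabla_\eta\Lambda+\bar R(Y,\eta)$.
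\end{proof}

In Minkowski space the jets of Killing fields span the whole bundle, so every parallel section along $X$ is such a jet. In a curved spacetime we need the following substitute.

\begin{Lem}\label{LKill}
Under the assumptions of Theorem \ref{ThC}, every nonempty open set $U'\subset\mathcal P^s$ contains a smooth state with this property: each $D$-parallel section along the solution of (\ref{Gauge}) through it is the jet of a Killing field.
\end{Lem}
\begin{proof}
Fix a time at which $U'$ contains states, and call it $0$. For smooth $u$, equation (\ref{Gauge}) determines the Taylor series of $X$ in $t$, locally in $u$. For a connected open set $O\subset\Sigma$ let $\mathcal V(u,O)$ be the space of formal series in $t$ of sections over $O$ that are parallel along this formal solution. Such a section is determined by its value at one point.

Choose $(0,u)\in U'$ and a nonempty connected $O$, not dense in $\Sigma$, with $\dim\mathcal V(u,O)$ minimal. Take small disjoint closed balls $\mathcal B,\mathcal B'$ outside the closure of $O$. The sets $O'=\Sigma\setminus\mathcal B'$ and $O'\setminus\mathcal B$ are connected. If $u'$ is a small perturbation of $u$ inside $\mathcal B$, the restrictions
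$$
\mathcal V(u',O')\to\mathcal V(u,O'\setminus\mathcal B)\to\mathcal V(u,O)
$$
are injective, hence bijective by minimality. We show that any $k\in\mathcal V(u,O')$ coincides at some point with the jet of a Killing field. This will prove the lemma.

Choose coordinates $(\sigma,z)$ on $S$ with $x(\sigma)=(\sigma,0)$ on $\mathcal B$. Replace $x$ by the graph of a small function $z=f(\sigma)$ supported inside $\mathcal B$, keeping the components of $w$. We obtain a parallel section $k_f$ equal to $k$ outside $\mathcal B$. So the transport of $k$ along a path crossing $\mathcal B$ does not depend on $f$. Its variation is the integral along the path of the transported curvature term $\Omega(\delta f,\eta)k_f$, where $\eta$ is the velocity. As the path and $\delta f$ are arbitrary, $\Omega(\partial_z,\eta)k_f=0$ for all $\eta$ tangent to the graph.

It follows that the covariant derivative of $k_f$ with respect to $f$ is parallel along the graph. It vanishes outside $\mathcal B$, hence everywhere. Define $\tilde k(\sigma,z)$ by transporting $k(\sigma)$ along the segment from $(\sigma,0)$ to $(\sigma,z)$. Then $\tilde k=k_f$ on the graph of every small $f$. Near the image of the centre of $\mathcal B$, the tangent planes of these graphs span $TS$. Thus $\tilde k$ is parallel on an open piece of $\{0\}\times S$.

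Extend $\tilde k$ by transport along $\partial_t$. Suppose that $D\tilde k=t^j\vartheta+O(t^{j+1})$ with $j\geqslant1$, where $\vartheta$ is a one-form on $S$. Then
$$
\Omega\tilde k=jt^{j-1}dt\wedge\vartheta+O(t^j).
$$
Along the perturbed formal solution we have $\tilde k-k_f=O(t^{j+1})$, and the pulled back curvature annihilates $k_f$. So $\vartheta$ vanishes on the tangent planes of all the graphs, that is, $\vartheta=0$. By induction $D\tilde k$ vanishes to infinite order at $t=0$.

The connection is analytic, hence so is $\tilde k$, and $D\tilde k=0$ on an open set. A local parallel section of an analytic connection continues along every path. It is therefore global on a simply connected manifold; this is Nomizu's extension argument \cite{Nom}. Thus $\tilde k$ is the jet of a Killing field of the spacetime.
\end{proof}

{\it Proof of Theorems \ref{ThM} and \ref{ThC}}. Take a smooth state in $U$ and the solution of (\ref{Gauge}) through it. In Minkowski space Lemma \ref{LPar} gives $Z=K^\perp$ for a Killing field $K$. The characteristic of $F-J_K$ then vanishes on this solution, and $dF=dJ_K$ by Lemma \ref{LChar}. This is the first assertion of Theorem \ref{ThM}. In the curved case the same conclusion holds on a dense set of states, by Lemma \ref{LKill}. In both cases continuity gives
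\begin{equation}\label{Wedge}
dF\wedge dJ_1\wedge\dots\wedge dJ_d=0\quad\text{on }U .
\end{equation}

The set on which $dJ_1,\dots,dJ_d$ are independent is open. Let us show that it is dense. If $dJ_K=0$ at a smooth state, then $K^\perp=0$ on the slice, by Lemma \ref{LChar}. Given a smooth state and a finite subset of $\Sigma$, consider the space of Killing fields with $K^\perp=0$ on this subset. A nonzero $K$ in this space cannot vanish on an open piece of $\{t\}\times S$, since its skew derivative would vanish there too. So an arbitrarily small change of the state near one more point of $\Sigma$ makes $K^\perp\neq0$ at that point. Adding the point to the subset lowers the dimension of the space. After at most $d$ steps the space is zero, and the differentials are independent.

Where they are independent, $(J_1,\dots,J_d)$ is a submersion. By (\ref{Wedge}), $F$ is locally constant on its fibres, so it is locally a smooth function of the charges. For $d=0$, (\ref{Wedge}) says that $dF=0$.\hfill$\square$

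\section{Conclusion}

We have shown that a closed membrane of dimension at least two has no smooth first integrals independent of its Noether charges. Reparametrization invariance makes the Hessian of an integral pseudodifferential. Collisions of four waves then force the associated deformation to preserve the metric, and collisions of five force it to preserve the second fundamental form. For the string the sets $\mathcal N_4$ and $\mathcal N_5$ are empty, which is why the argument leaves room for the Pohlmeyer charges.

The theorems do not concern quantities defined only on a symmetric subsystem, such as the axially symmetric membranes of \cite{H22}, or functionals that are smooth only in a particular gauge. Membranes coupled to a background form field and supermembranes also remain to be treated.

\appendix
\section{Appendix}

For a family of functions $f_\lambda$, $\lambda\geqslant1$, an estimate {\it in $C^\infty$} means the same estimate for each derivative on each compact set. We write $f_\lambda=O_+(\lambda^\nu)$ if $f_\lambda=O(\lambda^{\nu+\epsilon})$ in $C^\infty$ for all $\epsilon>0$. A function $q(y,\kappa)$ on a conic manifold belongs to $S^\mu$ if $q(y,\lambda\kappa)=O(\lambda^\mu)$ in $C^\infty$. The corresponding class of pseudodifferential operators on $\Sigma$ is $\Psi^\mu$.

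\smallskip\noindent{\bf(A1)} Suppose that a distribution on $\Sigma\times\Sigma$ stays in a fixed Sobolev space under repeated application of vector fields tangent to the diagonal. Then it is the kernel of an operator in $\Psi^\mu$, where $\mu$ depends only on $p$ and the Sobolev index. Each symbol seminorm is bounded by finitely many of the resulting Sobolev norms \cite[Sect.~18.2]{Hor}.

\smallskip\noindent{\bf(A2)} Let $Q\in\Psi^\mu$ have symbol $q$ in a chart. Let $\theta$ be real with $d\theta\neq0$, and let $c_\lambda$ be bounded in $C^\infty$ with support in a fixed compact set. Then
$$
e^{-i\lambda\theta}Q(e^{i\lambda\theta}c_\lambda)=q(\cdot,\lambda d\theta)c_\lambda+O(\lambda^{\mu-1})\quad\text{in }C^\infty ,
$$
also with respect to parameters \cite[Ch.~VIII, \S7]{Tay1}. The same formula follows for operators $Q_0+Q_1\nabla_t$ of order $\mu$, provided that $d\theta$ does not vanish along the slices.

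\smallskip\noindent{\bf(A3)} Let $c_\lambda=O(\lambda^\mu)$ in $C^\infty$ be supported in a fixed compact subset of $\R^m$. Suppose that on this set the real function $\theta$ has a single critical point $y$, which is nondegenerate, and that $\theta(y)=0$. Then
$$
\int e^{i\lambda\theta}c_\lambda=C\lambda^{-m/2}\bigl(c_\lambda(y)+O(\lambda^{\mu-1})\bigr),
$$
where $C\neq0$ depends only on the Hessian. The estimate is locally uniform in parameters \cite[Theorem 7.7.5]{Hor}.

\smallskip\noindent{\bf(A4)} If $f_\lambda=O(\lambda^\mu)$ in $C^\infty$ for some $\mu$ and $f_\lambda=O(\lambda^\nu)$ locally uniformly, then $f_\lambda=O_+(\lambda^\nu)$. After a cutoff, this follows from $\|f\|_{C^j}\leqslant C\|f\|_{C^0}^{1-j/k}\|f\|_{C^k}^{j/k}$ with large $k$.

\smallskip\noindent{\bf(A5)} If $f_{\rho\lambda}-f_\lambda=O_+(\lambda^\nu)$ uniformly for $1\leqslant\rho\leqslant2$, then $f_\lambda=f_\infty+O_+(\lambda^\nu)$ with a smooth $f_\infty$. For $\nu\geqslant0$ one can take $f_\infty=0$. To see this, sum the differences over $\lambda=2^j$.

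\end{document}
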